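\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\bK}{{\overline{\KK}}}
\newcommand{\bL}{{\overline{\LL}}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cU}{{\mathscr U}}
\newcommand{\cZ}{{\mathscr Z}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\rank}{{\rm rank}}
\newcommand{\SheafHom}{{\mathscr H}om}
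\newcommand{\SheafEnd}{{\mathscr E}nd}
\newcommand{\SheafExt}{{\mathscr E}xt}

\begin{document}
\title[Stable sheaves of charge one]
{The modular hyperholomorphic sheaf and its dual are the only stable sheaves of charge one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a manifold of $K3^{[n]}$-type, $n\geq 2$. Markman constructed a twisted reflexive sheaf $E_X$ of rank $2n-2$ on $X\times X$ by transporting a relative extension sheaf along a twistor path. Markman, Mehrotra, and Verbitsky proved that $E_X$ does not depend on the path, up to duality and line bundles. We show that $E_X$ is characterized among stable sheaves by a single number. If a slope-stable twisted reflexive sheaf $G$ on $X\times X$ has monodromy invariant discriminant, then the middle K\"unneth component of the discriminant is a non-negative integer multiple of the dual Beauville-Bogomolov-Fujiki form. We prove that this integer is $1$ if and only if $\SheafEnd(G)$ is isomorphic to $\SheafEnd(E_X)$ or to $\SheafEnd(E_X^*)$. Nothing is assumed about the rank, the Brauer class, the singularities, the rigidity, or the deformation class of $G$.
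\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Twisted sheaves on a cartesian square and their charge}
Throughout the paper $n\geq 2$ and $X$ is a manifold of {\em $K3^{[n]}$-type}, that is, a compact K\"ahler deformation of the Hilbert scheme of $n$ points on a $K3$ surface. We write $(\bullet,\bullet)$ for the Beauville-Bogomolov-Fujiki form on $H^2(X,\ZZ)$ and $q^{-1}\in H^2(X,\QQ)^{\otimes 2}$ for the dual form. Projections from products are denoted by $\pi_i$ and $\pi_{ij}$. For $\lambda\in H^2(X,\RR)$ put $\tilde{\lambda}:=\pi_1^*\lambda+\pi_2^*\lambda$.

Let $G$ be a reflexive sheaf of rank $\rho>0$ on $X\times X$, possibly twisted by a Brauer class, and let $\omega$ be a K\"ahler class on $X$. The sheaf $G$ is {\em $\tilde{\omega}$-stable} if $\SheafHom(G,F)$ has negative $\tilde{\omega}$-degree whenever $F\subset G$ and $0<\rank(F)<\rho$. Stability will always mean slope-stability. Two reflexive twisted sheaves are {\em equivalent} if they differ by a twisted line bundle, in other words, if their Azumaya algebras of endomorphisms are isomorphic. The {\em discriminant} of $G$ is
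\[
\delta(G):=c_2(\SheafEnd(G))/2\rho\ \in\ H^4(X\times X,\QQ).
\]
It equals $c_1^2/2\rho-ch_2$, and this formula extends the definition to twisted torsion free sheaves and to complexes of non-zero rank; it is the class $-\kappa_2$ of \cite[Sec. 2.2]{markman-hodge}. Its K\"unneth component in $H^2\otimes H^2$ will be called its {\em mixed part}.

\begin{defi}
The discriminant of $G$ is {\em invariant} if it is fixed by a finite index subgroup of the monodromy group of $X$, acting diagonally. Its mixed part is then $c(G)q^{-1}$, for a rational number $c(G)$, which we call the {\em charge} of $G$.
\end{defi}

The charge is well defined because the Zariski closure of such a subgroup in $O(H^2(X,\CC))$ contains the special orthogonal group. For the same reason there is a constant $a(G)$ with
\begin{equation}\label{eq-fujiki}
\int_{X\times X}\delta(G)\tilde{\lambda}^{4n-2}=a(G)(\lambda,\lambda)^{2n-1},\qquad \lambda\in H^2(X,\RR).
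\end{equation}
An invariant class stays of Hodge type under all deformations of $X$ \cite[Lemma 3.2]{markman-hodge}. Hence the following theorem of Verbitsky, extended to twisted sheaves by Markman, is available.

\begin{thm}[{\cite[Theorem 3.19]{verbitsky}, \cite[Sec. 6]{markman-hodge}}]\label{thm-twistor}
Let $G$ be $\tilde{\omega}$-stable with invariant discriminant. Then the admissible Hermite-Einstein connection $\nabla$ of $\SheafEnd(G)$ has $SU(2)$-invariant curvature. For each fiber $(X_t,\omega_t)$ of the twistor family of $\omega$, the $(0,1)$-part of $\nabla$ defines the Azumaya algebra of an $\tilde{\omega}_t$-stable reflexive twisted sheaf $G_t$ on $X_t\times X_t$, whose Hermite-Einstein connection is again $\nabla$.
\end{thm}

The passage from $G$ to $G_t$ is thus reversible on equivalence classes, commutes with duality, and preserves characteristic classes. It can be iterated along a {\em twistor path}, that is, a chain of twistor lines, provided that at each node the sheaf is stable for the K\"ahler class of the next line.

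\subsection{A characterization of the modular sheaf}
Let $M$ be a smooth projective $2n$-dimensional moduli space of stable sheaves on a $K3$ surface $S$, with a possibly twisted universal sheaf $\cU$. The {\em modular sheaf} on $M\times M$ is
\begin{equation}\label{eq-modular}
E:=\SheafExt^1_{\pi_{13}}(\pi_{12}^*\cU,\pi_{23}^*\cU).
\end{equation}
Markman proved that $E$ is reflexive of rank $2n-2$, that it is singular only along the diagonal, and that its discriminant is invariant \cite{markman-hodge}. It deforms along any twistor path $\gamma$ from $M$ to $X$, and the resulting sheaf $E_\gamma$ is $\tilde{\omega}$-stable for all K\"ahler classes $\omega$ on $X$; see \cite{markman-naturality} and \cite[Sec. 1.2]{MMV}. Every $X$ is the endpoint of such a path.

By the main theorem of Markman, Mehrotra, and Verbitsky \cite[Theorems 1.9 and 1.11]{MMV}, the unordered pair $\{\SheafEnd(E_\gamma),\SheafEnd(E_\gamma^*)\}$ depends only on $X$, and $E_\gamma$ is infinitesimally rigid when $X$ has Picard rank at most $20$. Their theorem compares sheaves which are already known to be twistor deformations of modular sheaves. Our main result replaces that hypothesis by a numerical one.

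\begin{thm}\label{thm-main}
Let $X$ be a manifold of $K3^{[n]}$-type, $n\geq 2$, and fix a deformed modular sheaf $E_\gamma$ on $X\times X$. Let $G$ be a reflexive twisted sheaf on $X\times X$, of any rank, which has invariant discriminant and is $\tilde{\omega}$-stable for some K\"ahler class $\omega$.
\begin{enumerate}
\item\label{item-integer} The charge $c(G)$ is a non-negative integer.
\item\label{item-one} $c(G)=1$ if and only if $G$ is equivalent to $E_\gamma$ or to $E_\gamma^*$.
\end{enumerate}
\end{thm}

The proof is completed in Section \ref{sec-proof}. Note that charge one forces $G$ to have rank $2n-2$, to be locally free away from the diagonal, and to be stable for every K\"ahler class of $X$. Stability cannot be dropped, since the direct sum of $E_\gamma$ and $E_\gamma|_{X\times\{y\}}\boxtimes E_\gamma|_{\{x\}\times X}$ also has charge one.

To separate $E_\gamma$ from its dual we use a characteristic class. The singular set of $G$ has codimension at least $3$, so its complement has the integral cohomology of $X\times X$ in degrees at most $4$. In particular $H^3$ vanishes, and over this complement $\PP(G)$ is the projectivization of a topological vector bundle $V$. Write
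\begin{equation}\label{eq-theta}
c_1(V)=\pi_1^*\theta_1+\pi_2^*\theta_2,\qquad \theta_j\in H^2(X,\ZZ).
\end{equation}
The residue $\bar{c}_1(G)$ of $c_1(V)$ modulo $\rho$ depends only on $G$. For $E_\gamma$ it has order $2n-2$, and
\begin{equation}\label{eq-theta-modular}
(\theta_j,\lambda)\equiv 0 \pmod{2n-2}\qquad\mbox{for all }\lambda\in H^2(X,\ZZ);
\end{equation}
see \cite[Sec. 7]{markman-hodge} or \cite[Sec. 1.3]{MMV}. If $n>2$, then $\bar{c}_1(E_\gamma)\neq\bar{c}_1(E_\gamma^*)$. If $n=2$, then $E_\gamma$ has rank two and is equivalent to its dual. We obtain the following.

\begin{cor}\label{cor-unique}
For every $X$ and every K\"ahler class $\omega$, the sheaf $E_\gamma$ is, up to equivalence, the only $\tilde{\omega}$-stable reflexive twisted sheaf on $X\times X$ with its rank and its classes $\bar{c}_1$ and $c_2(\SheafEnd)$.
\end{cor}

Characteristic classes move by parallel transport along twistor paths. So Corollary \ref{cor-unique} contains the independence of the path, the monodromy equivariance, and the independence of $M$ proved in parts (2), (3), and (4) of \cite[Theorem 1.11]{MMV}. Our proof uses neither that theorem, nor rigidity, nor the density of monodromy orbits. Our results concern isomorphism classes; we do not treat infinitesimal rigidity in Picard rank $21$.

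\subsection{Earlier work}
Apart from \cite{MMV}, the closest result is the Torelli theorem of Markman and Mehrotra \cite{torelli}, together with its refinement in \cite{markman-naturality}. It gives uniqueness among Azumaya algebras which are rigid, have a prescribed singularity along the diagonal, and are deformation equivalent to the modular one. Uniqueness in a numerical class was proved by Mukai for rigid stable bundles on $K3$ surfaces, and by O'Grady for certain rigid bundles on general polarized varieties of $K3^{[n]}$-type \cite{ogrady-modular,ogrady-rigid}; see the survey \cite{ogrady-survey}.

We borrow from O'Grady the idea of specializing to a Lagrangian fibration with a polarization close to the isotropic class. His bundles are stable on the general fiber. Ours break up into line bundles there, so we describe them by spectral covers, as was done for elliptic fibrations in \cite{FMW}. The relation between the universal sheaf of a Beauville-Mukai system and the Abel-Jacobi map, under the fiberwise Fourier-Mukai transform, appears in \cite{ADM}.

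\subsection{Outline of the proof of the main result}
In Section \ref{sec-reduction} we transport $G$ to $M\times M$, where $M\rightarrow B$ is the compactified Jacobian of a linear system of genus $n$ curves $C_b$ on a $K3$ surface $S$. On a general fiber of $M\times M\rightarrow B\times B$ the sheaf becomes an iterated extension of algebraically equivalent line bundles $L_1\boxtimes L_2$.

In Section \ref{sec-spectral} we fix $b_2$ and let $b_1$ move along a line. The line bundles $L_2$ then trace a one-cycle in the Jacobian of $C_{b_2}$. Its degree is at most $nc(G)$, and a Hodge theoretic argument shows that it is non-zero when $c(G)\neq 0$. For $c(G)=1$ it is an Abel-Jacobi curve, by Matsusaka's criterion. Using this for both factors, we find that the line bundles which move are indexed by the $2n-2$ points of $C_{b_1}\cap C_{b_2}$.

In Section \ref{sec-rank} we show that there are no other line bundles. Any other one would produce a subsheaf and a quotient of $G|_{M\times\{y\}}$ whose degrees are too close to each other for this slice to be stable. In Section \ref{sec-identification} we conclude that $G$ is the direct image of a line bundle on an explicit cover, and the mixed part of $\delta(G)$ determines that line bundle.

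\section{Reduction to a Beauville-Mukai system}\label{sec-reduction}
We describe the special manifold in Section \ref{sec-BM}, choose an isotropic class suited to $G$ in Section \ref{sec-adapted}, and construct the twistor path in Section \ref{sec-path}.

\subsection{The Lagrangian fibration}\label{sec-BM}
From now on $(S,H)$ is a very general polarized $K3$ surface of degree $2n-2$. Then $\Pic(S)=\ZZ H$, and every curve $C_b$ in $B:=|H|\cong\PP^n$ is integral. The universal curve $\cC\subset B\times S$ is a $\PP^{n-1}$-bundle over $S$. Let $M$ be the moduli space of stable sheaves with Mukai vector $v:=(0,H,1)$. It has an untwisted universal sheaf $\cU$, and $H^2(M,\ZZ)$ is Hodge isometric to $v^\perp$ \cite{yoshioka}. In particular $M$ has Picard rank $2$.

The support morphism $\psi:M\rightarrow B$ is a flat Lagrangian fibration. Its fiber $A_b$ is a compactified Jacobian of $C_b$, and so is integral \cite{AIK}. The open set $M^\circ$ of line bundles on the curves $C_b$ is smooth over $B$, and its complement has codimension at least $2$. Put $f:=c_1(\psi^*\cO_B(1))$ and fix an ample class $h$ on $M$. The class $f$ corresponds to $\pm(0,0,1)\in v^\perp$. It is isotropic, and it has pairing $1$ with some integral class, since $H$ is primitive in a unimodular lattice.

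\begin{lem}\label{lem-fibers}
For very general $b$, the N\'eron-Severi group of $A_b$ is generated by the principal polarization $\Theta$; in particular $A_b$ is simple. The period map of $\psi$ is generically finite. On every smooth fiber,
\begin{equation}\label{eq-restriction}
\lambda|_{A_b}=(\lambda,f)\Theta,\qquad\lambda\in H^2(M,\ZZ).
\end{equation}
\end{lem}

\begin{proof}
If $n\geq 3$, then $H$ is very ample and the monodromy on $H^1(C_b,\QQ)$ is Zariski dense in the symplectic group \cite[Th\'eor\`eme 4.4.1]{deligne}. This gives the first claim. It also gives the second, since a Lagrangian fibration is either isotrivial or has generically finite period map \cite{bakker}. If $n=2$, then the first claim holds because every genus two curve is the preimage of a line in some $K3$ double plane, and the second is \cite[Prop. 5.4]{DH}.

Since $A_b$ is Lagrangian, $\lambda|_{A_b}$ has type $(1,1)$. So it is a multiple of $\Theta$ for very general $b$, and hence for all smooth fibers. The Fujiki relation $\int_M\lambda^nf^n=n!(\lambda,f)^n$ and the positivity of $h$ determine the multiple.
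\end{proof}

\subsection{Adapted pairs and integrality of the charge}\label{sec-adapted}
\begin{defi}
Classes $e,e'\in H^2(X,\ZZ)$ form a pair {\em adapted} to $G$ if $(e,e)=0$, $(e,e')=1$, and the classes $\theta_j$ in (\ref{eq-theta}) satisfy $(\theta_j,e)\equiv(\theta_j,e')\equiv 0$ modulo $\rho$, for $j=1,2$.
\end{defi}

\begin{lem}\label{lem-adapted}
Every reflexive twisted sheaf $G$ admits an adapted pair. If $\delta(G)$ is invariant, then $c(G)\in\ZZ$.
\end{lem}

\begin{proof}
Let $U$ be the hyperbolic plane. The lattice $U^{\oplus 2}$ is that of integral $2\times 2$ matrices with the determinant form. By the Smith normal form, each of its vectors is orthogonal to a direct summand $U$ with complement $U$. Now $H^2(X,\ZZ)$ has a direct summand $U^{\oplus 3}$. Applying the observation twice, we find in it a copy of $U^{\oplus 2}$ orthogonal to $\theta_1$. Applying it once more, we find in the latter a copy of $U$ orthogonal to $\theta_2$. Its standard basis $e,e'$ is adapted.

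We have $\delta(G)=c_2(V)-\frac{\rho-1}{2\rho}c_1(V)^2$, so $c(G)q^{-1}+\frac{\rho-1}{\rho}\theta_1\otimes\theta_2$ is integral. Its pairing with $e\otimes e'$ is $c(G)$.
\end{proof}

\subsection{A twistor path to the Beauville-Mukai system}\label{sec-path}
Given $F\subset G$ with $0<\rank(F)<\rho$, write $c_1(\SheafHom(G,F))=\pi_1^*\xi_1+\pi_2^*\xi_2$ and put $\zeta_F:=\xi_1+\xi_2\in H^{1,1}(X,\ZZ)$. By the Fujiki relation, $G$ is $\tilde{\omega}$-stable if and only if $(\zeta_F,\omega)<0$ for all $F$. The second part of the next lemma adapts O'Grady's suitable polarizations \cite{ogrady-modular} to a product.

\begin{lem}\label{lem-walls}
\begin{enumerate}
\item The set of K\"ahler classes $\omega$ for which $G$ is $\tilde{\omega}$-stable is open.
\item Given $\rho$ and $a$, there is $t_1>0$ with the following property. Let $G$ be a reflexive twisted sheaf of rank $\rho$ on $M\times M$, with invariant discriminant and $a(G)=a$. If $G$ is $\tilde{\omega}$-stable for $\omega=h+t_0f$ with some $t_0>t_1$, then its restriction to the generic fiber of $\psi\times\psi$ is semistable with respect to $\tilde{h}$.
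\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $\omega=\sum\omega_i$, where the $\omega_i$ are K\"ahler classes forming a basis of $H^{1,1}(X,\RR)$. The numbers $(\zeta_F,\omega_i)$ are bounded above, as are the degrees of subsheaves of $\SheafEnd(G)$. If $(\zeta_F,\sum s_i\omega_i)\geq 0$ for some $s_i\in[1/2,2]$, then these numbers are bounded below as well. So only finitely many classes $\zeta_F$ matter near $\omega$.

(2) Suppose that stability fails for some $\omega=h+tf$ with $t>t_0$, and take the least such $t$. Then $G$ is $\tilde{\omega}$-semistable and has a saturated subsheaf $F$ with $(\zeta_F,\omega)=0$ and $\zeta_F\neq 0$. Thus $t$ is rational and $(\zeta_F,\zeta_F)<0$. Put $\xi:=c_1(\SheafHom(G,F))$ and $k:=\rank(F)$. We have
\[
\delta(G)=\delta(F)+\delta(G/F)-\frac{\xi^2}{2\rho k(\rho-k)}.
\]
The sheaves $F$ and $G/F$ are semistable. They satisfy Bogomolov's inequality, as one sees on a smooth finite cover splitting the Brauer class. Together with (\ref{eq-fujiki}) this yields
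\[
-\int\xi^2\tilde{\omega}^{4n-2}\leq 2\rho^3|a|(\omega,\omega)^{2n-1}.
\]
Let $\xi_j'$ be the projection of $\xi_j$ to $\omega^\perp$. Then $\xi$ is the sum of $\pi_1^*\xi_1'$, $\pi_2^*\xi_2'$, and a multiple of $\pi_1^*\omega-\pi_2^*\omega$. These are primitive $(1,1)$-classes, and they are mutually orthogonal for the Hodge-Riemann form on the left hand side. The value of that form on $\pi_j^*\xi_j'$ is $-(\xi_j',\xi_j')(\omega,\omega)^{2n-1}$ times a positive constant depending only on $n$. Since $\zeta_F=\xi_1'+\xi_2'$, we get a bound on $-(\zeta_F,\zeta_F)$ in terms of $n$, $\rho$, and $a$.

The quadratic form on $\Pic(M)$ is a product of two rational linear forms, so only finitely many classes have negative square within this bound. Choose $t_1$ so that none of them is orthogonal to $h+tf$ for any $t>t_1$. Then $G$ is stable for all $t\geq t_0$, and so $(\zeta_F,f)\leq 0$ for all $F$. By (\ref{eq-restriction}), this is semistability on the generic fiber.
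\end{proof}

\begin{assumption}\label{assumption}
$G$ is a reflexive twisted sheaf of rank $\rho$ on $M\times M$ with invariant discriminant, and the following hold.
\begin{enumerate}
\item $G$ is $\tilde{\omega}$-stable, where $\omega=h+t_0f$ and $t_0>0$ is irrational.
\item $G$ is semistable on the generic fiber of $\psi\times\psi$.
\item There is a class $f'$ such that $f,f'$ is a pair adapted to $G$.
\end{enumerate}
\end{assumption}

If a K\"ahler class is not orthogonal to any non-zero integral $(1,1)$-class, then the very general fiber of its twistor family has trivial Picard group. This applies to $h+t_0f$, as $t_0$ is irrational.

\begin{prop}\label{prop-path}
Consider finitely many $\tilde{\omega}$-stable reflexive twisted sheaves on $X\times X$, with invariant discriminants and with a common adapted pair $e,e'$. There is a twistor path from $X$ to $M$ along which each of them deforms to a sheaf satisfying Assumption \ref{assumption}.
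\end{prop}

\begin{proof}
The monodromy group contains all orientation preserving isometries of $H^2(M,\ZZ)$ which act trivially on the discriminant group \cite[Theorem 1.2 and Lemma 4.2]{markman-constraints}. By Eichler's criterion \cite[Prop. 3.3]{GHS} there is therefore a parallel transport operator $H^2(X,\ZZ)\rightarrow H^2(M,\ZZ)$ sending $e$ to $f$. Mark $X$ and $M$ accordingly, and let $f'$ be the image of $e'$.

By Lemma \ref{lem-walls}(1), we may perturb $\omega$ so that its twistor line contains a manifold $X_1$ with trivial Picard group. Choose an irrational $t_0$ exceeding the bound of Lemma \ref{lem-walls}(2) for each of the sheaves, and a manifold $X_2$ with trivial Picard group on the twistor line of $(M,h+t_0f)$. By a theorem of Verbitsky, recalled in \cite[Sec. 6]{markman-hodge}, the marked manifolds $X_1$ and $X_2$ are joined by a twistor path all of whose nodes have trivial Picard group. At such a node every $\zeta_F$ vanishes, so stability does not depend on the K\"ahler class. Hence Theorem \ref{thm-twistor} applies along the whole path from $X$ to $M$.
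\end{proof}

\section{The spectral cycle}\label{sec-spectral}
In this section $G$ satisfies Assumption \ref{assumption}. We define its composition factors on the generic fiber in Section \ref{sec-homogeneous}. We show that some of them move in Section \ref{sec-transcendental}, and bound their motion in Section \ref{sec-inequality}. In Section \ref{sec-cover} we determine the moving factors when $c(G)=1$.

\subsection{Homogeneous bundles on the fibers}\label{sec-homogeneous}
A vector bundle on a polarized abelian variety $(A,\Theta)$ of dimension $d\geq 2$ is {\em homogeneous} if it is an iterated extension of members of $\hat{A}:=\Pic^0(A)$. We use two standard facts.
\begin{enumerate}
\item[(H1)] A semistable reflexive sheaf with $c_1=0$ and $ch_2\cdot\Theta^{d-2}=0$ is a homogeneous bundle. A saturated subsheaf of degree zero of a homogeneous bundle is a homogeneous subbundle with homogeneous quotient. This is \cite[Theorem 2]{simpson} for a variety with abelian fundamental group.
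\item[(H2)] Let $\cP$ be the Poincar\'e bundle and $T$ a variety. The functor $N\mapsto\pi_{13*}(N\otimes\cP)$ is an equivalence from coherent sheaves on $T\times\hat{A}$, finite and flat over $T$, to vector bundles on $T\times A$ with homogeneous geometric fibers \cite{mukai-duality,mukai-fourier}. The cycle of $N_t$ lists the composition factors of the bundle over $t$.
\end{enumerate}

Let $\KK:=\CC(B)$, and let $C$ and $A$ be the generic fibers of $\cC$ and $M$ over $B$. The field $\LL:=\CC(B\times B)$ contains two copies $\KK_1,\KK_2$ of $\KK$, and we get copies $C_j$ and $A_j$ of $C$ and $A$. Let $\bK_j$ be the algebraic closure of $\KK_j$ in $\bL$. A suitable isomorphism of fields identifies a geometric generic fiber with a very general closed fiber. We use this without comment when applying Lemma \ref{lem-fibers} or computing in cohomology.

By GAGA we may regard $G$ as an algebraic sheaf twisted by $\pi_1^*\alpha_1\cdot\pi_2^*\alpha_2$, where $\alpha_j$ is a $\mu_\rho$-valued \'etale cocycle on $M$ corresponding to $\theta_j$. By (\ref{eq-restriction}) and Assumption \ref{assumption}(3), $\theta_j$ vanishes modulo $\rho$ on smooth fibers. So the restriction $G_\bL$ of $G$ to $(A_1\times A_2)_\bL$ is the tensor product of a twisted line bundle and an untwisted reflexive sheaf with $c_1=0$. It is semistable, by the uniqueness of the Harder-Narasimhan filtration. Put $\lambda=h+tf$ in (\ref{eq-fujiki}) and compare the coefficients of $t^{2n}$. We get $\delta(G)\tilde{h}^{2n-2}=0$ on the fibers of $\psi\times\psi$.

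By (H1), $G_\bL$ is an iterated extension of algebraically equivalent twisted line bundles. Since $A_1$ and $A_2$ are simple and not isogenous over $\bL$, these have the form
\[
L_{1,i}\boxtimes L_{2,i},\qquad 1\leq i\leq\rho.
\]
The cycle $\sum_i[(L_{1,i},L_{2,i})]$ is invariant under ${\rm Gal}(\bL/\LL)$. We call it the {\em spectral cycle}. The $L_{j,i}$ lie in one component $P_j$ of the $\alpha_j$-twisted Picard scheme of $A_j$, and $P_j$ is a torsor under $\hat{A}_j$ over $\KK_j$. We say that $L_{j,i}$ is {\em constant} if it belongs to $P_j(\bK_j)$. For example, $L_{2,i}$ is constant if, as a multivalued function of $(b_1,b_2)$, it does not depend on $b_1$.

\subsection{The transcendental part of the charge}\label{sec-transcendental}
Let $\tau:H^4(M\times M,\CC)\rightarrow\CC$ be the coefficient of the K\"unneth component in the line $H^{2,0}(M)\otimes H^{0,2}(M)$, normalized by $\tau(q^{-1})=1$. Thus $\tau(\delta(G))=c(G)$. Let $\sigma$ be a symplectic form on $M$. Represent $h$ by a K\"ahler form and $f$ by the pullback of a form on $B$. By the Fujiki relation, $\tau$ is a non-zero multiple of integration against
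\[
\Xi:=\pi_1^*(\bar{\sigma}h^{n-1}f^{n-1})\wedge\pi_2^*(\sigma h^{n-1}f^{n-1}).
\]

\begin{lem}\label{lem-vertical}
If an irreducible subvariety $Z\subset M\times M$ of codimension $2$ does not dominate $B\times B$, then $\tau([Z])=0$.
\end{lem}

\begin{proof}
Let $D$ be the image of $Z$. If $D$ has codimension at least $2$, then $[Z]$ is pulled back from $B\times B$ and the claim is clear. Assume that $D$ is a divisor. Let $Y$ be a resolution of its preimage, which is an isomorphism over the smooth locus.

Suppose that $D=D_1\times B$. The form $f^{n-1}$ comes from a form of top degree on $D_1$, and the fibers of $\psi$ are isotropic. So $\bar{\sigma}f^{n-1}$ vanishes on a dense open subset of $\psi^{-1}(D_1)$, and $\Xi$ pulls back to zero on $Y$. Some subvariety of $Y$ is generically finite over $Z$, hence $\int_Z\Xi=0$. The case $D=B\times D_2$ is symmetric.

Otherwise $D$ dominates both factors. Over a dense smooth open subset $D^0\subset D$, the map $Y\rightarrow D$ is smooth with fibers $A_{b_1}\times A_{b_2}$. Let $\eta$ be a closed smooth form representing the strict transform of $Z$, which is a divisor on $Y$. The components of $\eta$ in $H^1(A_{b_1})\otimes H^1(A_{b_2})$ form a flat family of rational Hodge classes over $D^0$. If it were non-zero, it would define an isogeny at a very general point, where both factors are simple, and so at every point of $D^0$. The period of $A_{b_2}$ would then be locally constant along the fibers of the first projection of $D^0$. These have dimension $n-1\geq 1$, which contradicts Lemma \ref{lem-fibers}. So these components vanish.

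We compute $\int_Z\Xi=\int_Y\eta\wedge\Xi$ by integrating along the fibers over $D^0$. Locally $\sigma=\sum dt_a\wedge\phi_a$, where the $t_a$ are coordinates on $B$ and the $\phi_a$ restrict to global holomorphic one-forms on the fibers. The powers of $f$ contribute a form of type $(2n-2,2n-2)$ on $D^0$, which has dimension $2n-1$. Hence $\Xi$ is the product of a volume form on $D^0$ and a form whose restriction to each fiber is a linear combination of the forms $\bar{\phi}_ah^{n-1}\boxtimes\phi_{a'}h^{n-1}$. These pair only with the component of $\eta$ in $H^1\otimes H^1$, so every fiber integral is zero.
\end{proof}

\begin{lem}\label{lem-nonconstant}
If $c(G)\neq 0$, then for some $i$ neither $L_{1,i}$ nor $L_{2,i}$ is constant.
\end{lem}

\begin{proof}
By Lemma \ref{lem-vertical} and the localization sequence, $\tau$ induces a functional on $CH^2((A_1\times A_2)_\LL)_\QQ$. Extend it to cycles over $\bL$ as follows: for a cycle defined over a finite extension $\LL'$, take its norm to $\LL$ and divide by $[\LL':\LL]$.

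The line bundle $L_{j,i}^{\rho}$ is untwisted. Put $\lambda_{j,i}:=c_1(L_{j,i}^\rho)/\rho$ and $\lambda_i:=\lambda_{1,i}+\lambda_{2,i}$ in the rational Chow ring. Then
\[
\delta(G_\bL)=\frac{1}{2\rho}\Big(\sum_i\lambda_i\Big)^2-\frac{1}{2}\sum_i\left(\lambda_{1,i}^2+2\lambda_{1,i}\lambda_{2,i}+\lambda_{2,i}^2\right).
\]
Since $H^1(M,\QQ)=0$, every divisor class on a product $M\times M'$ of projective manifolds lies in $H^{1,1}(M)\oplus H^{1,1}(M')$. So a product of two divisor classes has no component in $H^{2,0}(M)\otimes H^{0,2}(M')$. The class $\sum\lambda_i$ is defined over $\LL$, so $\tau$ kills its square. The norm of $\lambda_{j,i}^2$ extends to a cycle pulled back from $M\times B$ or $B\times M$, so $\tau$ kills it as well.

It remains to show that $\tau(\lambda_{1,i}\lambda_{2,i})=0$ if one of the two line bundles, say $L_{2,i}$, is constant. In that case $\lambda_{2,i}$ is defined over a finite extension $\KK'$ of $\KK_2$. Let $M'\rightarrow M$ be a smooth projective model of $A_{\KK'}$. By the projection formula, the norm of $\lambda_{1,i}\lambda_{2,i}$ to the compositum $\LL\KK'$ is a product of two divisor classes. It extends to such a product on $M\times M'$, and $\tau$ kills its direct image in $M\times M$.
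\end{proof}

\subsection{A degree inequality}\label{sec-inequality}
The next lemma is proved with elementary modifications, in the manner of Langton \cite{langton}.

\begin{lem}\label{lem-height}
Let $(A,\Theta)$ be a principally polarized complex abelian variety of dimension $n$, let $\hat{\Theta}$ be the dual polarization, and let $\Gamma$ be a smooth projective curve. Let $V$ be a reflexive sheaf on $\Gamma\times A$ whose geometric generic fiber over $\Gamma$ is homogeneous. Let $\Sigma_V\subset\Gamma\times\hat{A}$ be the closure of the cycle of its composition factors. Then
\[
\Sigma_V\cdot\hat{\Theta}\ \leq\ e(V):=-\int_{\Gamma\times A}ch_2(V)\frac{\Theta^{n-1}}{(n-1)!}.
\]
If equality holds, then $V$ is locally free and all of its fibers are homogeneous.
\end{lem}

\begin{proof}
Apply (H2) at the generic point of $\Gamma$ and extend the resulting sheaf to a sheaf $N$ which is finite and flat over $\Gamma$. Its transform $V'$ has homogeneous fibers and agrees with $V$ over the generic point. The cycle of $N$ is $\Sigma_V$. Grothendieck-Riemann-Roch and the identity
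\[
\pi_{\hat{A}*}\left(\frac{c_1(\cP)^2}{2}\cdot\frac{\Theta^{n-1}}{(n-1)!}\right)=-\hat{\Theta}
\]
give $e(V')=\Sigma_V\cdot\hat{\Theta}$. After twisting $N$ by a line bundle on $\Gamma$ we may assume that $V'\subset V$.

Let $T$ be a reduced union of fibers containing the support of $V/V'$, and put $V_k:=V\cap V'(kT)$. These sheaves are reflexive, $V_0=V'$, and $V_k=V$ for large $k$. The quotient $Q_k:=V_k/V_{k-1}$ embeds in the homogeneous bundle $V'(kT)|_T$. So its degree on each component of $T$ is at most zero, and
\[
e(V)-e(V')=-\sum_{k\geq 1}\int_Tc_1(Q_k)\frac{\Theta^{n-1}}{(n-1)!}\geq 0.
\]

Suppose that equality holds, so that all these degrees vanish. Assume inductively that $V_{k-1}$ is locally free with homogeneous fibers. Then $Q_k$ is a subsheaf of degree zero of $V_{k-1}(T)|_T$. By (H1), its saturation $Q'$ is a homogeneous subbundle with homogeneous quotient $Q''$, and $Q'/Q_k$ is supported in codimension at least $2$ in $T$. The kernel of $V_{k-1}(T)\rightarrow Q''$ is locally free, and its restriction to $T$ is an extension of $Q'$ by $Q''$. It agrees with the reflexive sheaf $V_k$ in codimension two, and so it equals $V_k$.
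\end{proof}

The universal sheaf restricts to a Poincar\'e line bundle on $C\times A$. For a point $s$ of $C$ let $\cU_s$ be its restriction to $\{s\}\times A$. For $\epsilon=\pm 1$ the map $s\mapsto\cU_s^\epsilon$ is an Abel-Jacobi embedding of $C$ in a component of the Picard scheme of $A$. Denote its image by $C^\epsilon$. This curve is defined over $\KK$, and no non-zero translation preserves it.

\begin{prop}\label{prop-AJ}
We have $c(G)\geq 0$. If $c(G)=1$, then the following statements hold, as do those obtained by interchanging the two factors.
\begin{enumerate}
\item The non-constant $L_{2,i}$ are pairwise distinct and form one Galois orbit. They lie on a curve $C':=N_2\otimes C^{\epsilon_2}\subset P_2$, where $\epsilon_2=\pm 1$ and $N_2$ is an $\alpha_2$-twisted line bundle on $A_\bK$ with Galois invariant isomorphism class.
\item The closure of this orbit in $B\times C'$ is a prime divisor, whose generic fiber over $C'$ is a hyperplane in $B$.
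\item There is an open set $M^{\rm hom}\subset M_\bK$, with complement of codimension at least $2$, such that $G$ is locally free on $M^{\rm hom}\times A_\bK$, and its fibers over $M^{\rm hom}$ are iterated extensions of members of $P_2$.
\end{enumerate}
\end{prop}

\begin{proof}
Work over $\bK=\bK_2$. Choose a member of $P_2$ and use it to untwist $G$ along $A$ and to identify $P_2$ with $\hat{A}$. Let $Z$ be the closure of the cycle $\sum_i[L_{2,i}]$ in $B\times P_2$. Constant line bundles correspond to components of the form $B\times\{p\}$. For a general line $\ell\subset B$, let $z_\ell$ be the direct image in $P_2$ of the one-cycle $Z|_\ell$. Each non-constant component contributes a non-zero effective cycle to $z_\ell$.

Let $\Gamma\subset M$ be a general complete intersection curve. Its Brauer group is trivial, so $G$ restricts to an untwisted reflexive sheaf $V$ on $\Gamma\times A$. The class $c_1(V)$ vanishes on $A$, and it has no component in $H^1(\Gamma)\otimes H^1(A)$ because $H^1(M,\QQ)=0$. So $c_1(V)^2=0$ and $-ch_2(V)$ is the restriction of $\delta(G)$. Only the mixed part contributes to $e(V)$, and $q^{-1}$ restricts to $M\times A$ as $f\otimes\Theta$, by (\ref{eq-restriction}). Thus
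\[
e(V)=n\,c(G)\,(f\cdot\Gamma).
\]
The curve $\psi(\Gamma)$ avoids any given subset of codimension two in $B$, so $\Sigma_V$ is the pullback of $Z$ and $\Sigma_V\cdot\hat{\Theta}=(z_\ell\cdot\hat{\Theta})(f\cdot\Gamma)$. Lemma \ref{lem-height} gives
\begin{equation}\label{eq-degree}
0\leq z_\ell\cdot\hat{\Theta}\leq n\,c(G).
\end{equation}

Assume that $c(G)=1$. Then $z_\ell\neq 0$, by Lemma \ref{lem-nonconstant}. By Lemma \ref{lem-fibers} and Hard Lefschetz, the class of any curve in $\hat{A}$ is a positive integer multiple of the primitive class $\hat{\Theta}^{n-1}/(n-1)!$, which has degree $n$. Hence the right inequality in (\ref{eq-degree}) is an equality, and $z_\ell$ is a reduced and irreducible curve of that class. In particular $Z$ has exactly one non-constant component $Z_0$, its multiplicity is one, and $Z_0|_\ell\rightarrow z_\ell$ has degree one.

Matsusaka's criterion \cite{matsusaka} states that a curve of this class is smooth and is Abel-Jacobi embedded in $(\hat{A},\hat{\Theta})$, which is its Jacobian. By the Torelli theorem, $z_\ell$ is a translate of $C^{\epsilon_2}$ for some sign $\epsilon_2$. The translates are parametrized by an abelian variety and the lines by a rational variety. So $z_\ell$ is a curve $C'=N_2\otimes C^{\epsilon_2}$ independent of $\ell$. It follows that $Z_0$ is a divisor in $B\times C'$ which has degree one on $\ell\times\{p\}$. The cycle $Z$ is defined over $\KK$, hence so are $Z_0$ and $C'$. The class of $N_2$ is determined by $C'$ and $\epsilon_2$, and so it is Galois invariant. This proves (1) and (2).

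Let $M^{\rm hom}$ be the set of all points over which the conclusion of (3) holds. It is open, by (H1) and the openness of semistability. Equality holds in Lemma \ref{lem-height} for the general curve $\Gamma$, so $\Gamma\subset M^{\rm hom}$. As $\Gamma$ meets every divisor, (3) follows.
\end{proof}

\subsection{The spectral cover of a sheaf of charge one}\label{sec-cover}
\begin{prop}\label{prop-cover}
Assume that $c(G)=1$. After replacing $G$ by an equivalent sheaf, $G$ is untwisted and there are signs $\epsilon_1,\epsilon_2$ with the following property. The composition factors of $G_\bL$ are the $2n-2$ line bundles
\[
\cU_s^{\epsilon_1}\boxtimes\cU_s^{\epsilon_2},\qquad s\in C_1\cap C_2,
\]
together with $\rho-(2n-2)$ line bundles both of whose factors are constant.
\end{prop}

\begin{proof}
By Proposition \ref{prop-AJ}(1), the pairs $(L_{1,i},L_{2,i})$ with non-constant second entry form one Galois orbit, of multiplicity one, and each is determined by its second entry. The same holds for the first entry. The two orbits meet, by Lemma \ref{lem-nonconstant}, and so they coincide. Use $s\mapsto N_j\otimes\cU_s^{\epsilon_j}$ to view this orbit as a closed point of $(C_1\times C_2)_\LL$, and let $\Sigma\subset\cC\times\cC$ be its closure.

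The variety $\Sigma$ is birational to its images in $B\times\cC$ and in $\cC\times B$. By Proposition \ref{prop-AJ}(2), each projection $\Sigma\rightarrow\cC$ is birationally a $\PP^{n-1}$-bundle. Hence the two maps $s_1,s_2:\Sigma\rightarrow S$ are dominant with rational general fibers. Since $S$ is not uniruled, each of them contracts the general fibers of the other. So $s_1=g\circ s_2$ for a birational, and hence regular, automorphism $g$ of $S$.

If $n>2$, then $g$ is the identity. If $n=2$, it may also be the covering involution $\iota$ of $S\rightarrow\PP^2$ \cite[Ch. 15, Cor. 2.12]{huybrechts}. In that case the class of $\cU_s\otimes\cU_{\iota(s)}$ does not depend on $s$. Changing the sign $\epsilon_2$, and $N_2$ accordingly, then replaces $s_2$ by $\iota\circ s_2$. So we may always assume that $s_1=s_2$. As $\dim\Sigma=2n$, we get
\begin{equation}\label{eq-Sigma}
\Sigma=\cC\times_S\cC.
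\end{equation}

It remains to show that $N_j$ comes from a twisted line bundle on $M$. The obstruction to descending $N_j$ to $A$ is a class $\beta\in\Br(\KK)$ whose pullback to $A$ is, up to sign, the class of $\alpha_j$. So $\psi^*\beta$ is unramified on $M$. Let $D\subset B$ be a prime divisor. Since the fibers of $\psi$ are integral, $\psi^*D$ is a prime divisor and $\CC(D)$ is algebraically closed in its function field. The residue of $\beta$ along $D$ therefore vanishes. By purity $\beta$ belongs to $\Br(B)=0$. Thus $N_j$ descends to $A$ and extends to $M$. Replace $G$ by $G\otimes(N_1\boxtimes N_2)^{-1}$.
\end{proof}

Propositions \ref{prop-AJ}(3) and \ref{prop-cover}, together with (H2), give the following description over $\bK_2$. Let $\cP$ be a Poincar\'e bundle on $P_2\times A$. There is a sheaf $\widehat{G}$ on $M^{\rm hom}\times P_2$, finite and flat over $M^{\rm hom}$, with
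\begin{equation}\label{eq-transform}
G|_{M^{\rm hom}\times A}\cong\pi_{13*}(\widehat{G}\otimes\cP).
\end{equation}
Its support is the union of the integral variety
\[
W:=\{(x,\cU_s^{\epsilon_2})\ :\ s\in C\cap C_{\psi(x)}\}
\]
and of finitely many {\em constant components} $M^{\rm hom}\times\{p\}$. The sheaf $\widehat{G}$ has length one at the generic point of $W$, and by flatness it has no embedded points. Spreading out, we get the same description of $G$ over $M\times A_b$ for a general closed point $b\in B$.

\section{The rank of a sheaf of charge one}\label{sec-rank}
Let $G$ be as in Proposition \ref{prop-cover}. We show that $\widehat{G}$ has no constant components. For $y\in M$ denote by $G^y$ the restriction of $G$ to $M\times\{y\}$.

\subsection{Stability of slices}
\begin{lem}\label{lem-slices}
The sheaf $G^y$ is $\omega$-stable for all $y$ outside a set of measure zero.
\end{lem}

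\begin{proof}
Choose a manifold $X'$ with trivial Picard group on the twistor line of $\omega$, and let $G'$ be the deformation of $G$ to $X'\times X'$. The manifolds $M$ and $X'$ have the same underlying points. For almost every $y$, the restrictions of $\SheafEnd(G)$ and $\SheafEnd(G')$ to the slice over $y$ are reflexive, and the restriction of the connection $\nabla$ has square integrable curvature, by Fubini's theorem. This curvature is $SU(2)$-invariant. So the restricted connection is admissible and Hermite-Einstein, with constant zero, for both complex structures. By \cite{bando-siu}, the holomorphic sections for either structure are exactly the parallel ones. They form an algebra $R_y$, which is closed under adjoints and is hence semisimple.

We claim that $R_y$ is a matrix algebra for almost every $y$. Let $\cZ$ be the center of the coherent algebra $\pi_{2*}\SheafEnd(G')$ on $X'$. It is torsion free, and so it is locally free on an open set $U$ whose complement has codimension at least $2$. Its fiber at almost every $y$ is the center of $R_y$. So the discriminant of its trace form is not identically zero. As $X'$ contains no divisors, $\cZ$ is \'etale over $U$. Since $U$ is simply connected, $\cZ|_U$ is a product of copies of $\cO_U$. The idempotents extend to endomorphisms of the reflexive sheaf $G'$, which is stable. So $\cZ$ has rank one, proving the claim.

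The Hermite-Einstein metric of the untwisted sheaf $G$ induces $\nabla$, and the trace of its curvature is a sum of harmonic forms pulled back from the two factors. Its restriction to almost every slice is thus an admissible Hermite-Einstein metric, and $G^y$ is polystable \cite[Theorem 3]{bando-siu}. By the claim, $G^y\cong F^{\oplus k}$ with $F$ stable. For general $y$, Proposition \ref{prop-cover} shows that the restriction of $G^y$ to a general fiber of $\psi$ has a composition factor of multiplicity one. Hence $k=1$.
\end{proof}

\subsection{Exclusion of the constant components}
\begin{prop}\label{prop-rank}
The rank of $G$ is $2n-2$.
\end{prop}

\begin{proof}
Choose a general point $y\in M$ for which $G^y$ is stable, and use (\ref{eq-transform}) over the fiber $A_b$ containing $y$. The restriction of $G^y$ to $M^{\rm hom}$ is $\pi_{1*}\widehat{G}_y$, where $\widehat{G}_y:=\widehat{G}\otimes\cP|_{P_2\times\{y\}}$.

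Suppose that $M^{\rm hom}\times\{p\}$ is a constant component. Choose an affine neighborhood $U\subset P_2$ of $p$, containing none of the points which define the other constant components, and a function $w$ on $U$ vanishing at $p$. If $p\in C^{\epsilon_2}$, we require that $w$ have a simple zero at $p$ on $C^{\epsilon_2}\cap U$ and no other zero there, and we put $d:=1$. Otherwise we require that $U$ be disjoint from $C^{\epsilon_2}$, and we put $d:=0$.

The kernel and cokernel of multiplication by $w$ on $\widehat{G}_y|_{M^{\rm hom}\times U}$ are supported on $M^{\rm hom}\times\{p\}$. They are thus a subsheaf and a quotient of $\widehat{G}_y$. Their direct images are a subsheaf $T$ and a quotient $Q$ of $G^y|_{M^{\rm hom}}$. We compare their classes. The subsheaf of $\widehat{G}_y|_{M^{\rm hom}\times U}$ killed by powers of $w$ is finite over $M^{\rm hom}$, so it contributes zero to $[Q]-[T]$. The quotient by that subsheaf is torsion free of rank one on the part of $W$ over $U$. Its contribution is a torsion sheaf, whose cycle is the image of the divisor of $w$ on $W$. If $p=\cU_s^{\epsilon_2}$, this is the preimage under $\psi$ of the hyperplane of curves passing through $s$. Consequently, in $\Pic(M^{\rm hom})=\Pic(M)$,
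\[
c_1(Q)-c_1(T)=d f,
\]
and $T$ and $Q$ have the same rank $k$. We have $0<k<\rho$, since $w$ is nilpotent at the generic point of the constant component and $W$ does not contribute to $k$.

Put $\zeta:=c_1(T)-\frac{k}{\rho}c_1(G^y)$. The sheaf $G^y$ is semistable on a general fiber of $\psi$, so $(\zeta,f)\leq 0\leq(\zeta+df,f)$. Hence $(\zeta,f)=0$. Since $\Pic(M)$ has rank two, $\zeta=-\mu f$ for some $\mu\in\QQ$. The stability of $G^y$ gives $(\zeta,\omega)<0<(\zeta+df,\omega)$, that is,
\[
0<\mu<d\leq 1.
\]
On the other hand $c_1(G^y)\equiv\theta_1$ modulo $\rho$, and the pair $f,f'$ is adapted. So $\mu=-(\zeta,f')$ is an integer, a contradiction.
\end{proof}

\section{Identification with the modular sheaf}\label{sec-identification}
We first compute the discriminants of the sheaves which have the spectral cover (\ref{eq-Sigma}), and then prove Theorem \ref{thm-main}.

\subsection{The mixed part of a twisted convolution}
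Put $\cU^{(1)}:=\cU$ and $\cU^{(-1)}:=R\SheafHom(\cU,\cO_{S\times M})[1]$. Both are flat families of pure one-dimensional sheaves on $S$. For a pair of signs $\epsilon=(\epsilon_1,\epsilon_2)$ and an integer $m$, define
\[
R^\epsilon_m:=R\pi_{13*}\left(\pi_{12}^*\cU^{(\epsilon_1)}\otimes^L\pi_{23}^*\cU^{(\epsilon_2)}\otimes\pi_2^*H^m\right).
\]
Two pure one-dimensional sheaves on a smooth surface are Tor-independent if their supports have no common component. So $R^\epsilon_m$ is a vector bundle of rank $2n-2$ away from $M\times_BM$. The complex $R_0^{(-1,1)}$ agrees with the modular sheaf $E$ away from the diagonal.

\begin{lem}\label{lem-GRR}
\begin{enumerate}
\item The mixed part of $\delta(R_m^{(-1,1)})$ is $q^{-1}$ if and only if $m=0$.
\item $\tau(\delta(R_m^\epsilon))=-\epsilon_1\epsilon_2$.
\item The modular sheaf (\ref{eq-modular}) of every moduli space has charge one.
\end{enumerate}
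\end{lem}

\begin{proof}
Write $ch(\cU)\sqrt{td_S}=\sum u_i$, with $u_i\in H^*(S,\QQ)\otimes H^{2i}(M,\QQ)$ and $u_0=v$. In this proof $(\bullet,\bullet)$ denotes also the Mukai pairing on $H^*(S,\QQ)$. Grothendieck-Riemann-Roch gives
\[
ch(R_m^{(-1,1)})=\sum_{i,j}(-1)^i(u_i,e^{mH}u_j),
\]
where the term indexed by $(i,j)$ lies in $H^{2i}(M)\otimes H^{2j}(M)$. Multiplying $\sum u_i$ by the exponential of a class in $H^2(M,\QQ)$ does not change the discriminant. So we may assume that $(v,u_1)=0$. Identify $v^\perp$ with $H^2(M)$ by Mukai's isometry $x\mapsto(x,u_1)$, and regard elements of $H^2\otimes H^2$ as bilinear forms on $v^\perp$. The mixed part of the discriminant is then the form
\[
(x,e^{mH}y)-\frac{(x,e^{mH}v)(v,e^{mH}y)}{2n-2}.
\]
For $m=0$ it is $(x,y)$, which corresponds to $q^{-1}$. The computation for $m=0$ is valid for every moduli space, using a twisted Chern character if $\cU$ is twisted. This proves (3).

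For $v=(0,H,1)$ we have $e^{\pm mH}v=v\pm m(2n-2)(0,0,1)$. If $x\in v^\perp$ has rank one, then $(x,e^{mH}x)=(x,x)-(n-1)m^2$. So the value of the above form at $y=x$ is $(x,x)+(n-1)m^2$. This proves (1).

The number $\tau(\delta(R_m^\epsilon))=-\tau(ch_2(R_m^\epsilon))$ depends only on the component of $ch(\cU^{(\epsilon_1)})$ in $H^{0,2}(S)\otimes H^{2,0}(M)$ and on the component of $ch(\cU^{(\epsilon_2)})$ in the conjugate space. It is bilinear in these and independent of $m$. Since $ch_2(\cU^{(-1)})=-ch_2(\cU)$, part (2) follows from (1).
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}\label{sec-proof}
Step 1: {\em Part (\ref{item-integer}).} The charge is an integer by Lemma \ref{lem-adapted}. It is constant along twistor paths, so it is non-negative by Propositions \ref{prop-path} and \ref{prop-AJ}.

\medskip
Step 2: {\em A sheaf of charge one on $M\times M$ is the direct image of a line bundle.} Let $G$ satisfy Assumption \ref{assumption} with $c(G)=1$, and normalize it as in Proposition \ref{prop-cover}. The variety $\Sigma=\cC\times_S\cC$ is a $\PP^{n-1}\times\PP^{n-1}$-bundle over $S$. Its Picard group is generated by $H$ and $\Pic(B\times B)$, and $\Sigma\rightarrow B\times B$ is finite and flat away from the diagonal. Put
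\[
\Omega:=(M^\circ\times M^\circ)\setminus(M\times_BM),\qquad
\phi:Y:=\Omega\times_{B\times B}\Sigma\rightarrow\Omega.
\]
The complement of $\Omega$ has codimension at least $2$. The map $Y\rightarrow\Sigma$ is smooth, and its non-empty fibers are integral. The universal sheaf gives two line bundles $\cU_1$ and $\cU_2$ on $Y$.

By Propositions \ref{prop-cover} and \ref{prop-rank}, the composition factors of $G_\bL$ are pairwise distinct, so that
\[
G_\bL\cong\bigoplus_{s\in C_1\cap C_2}\cU_s^{\epsilon_1}\boxtimes\cU_s^{\epsilon_2}.
\]
Thus $G$ and $\phi_*(\cU_1^{\epsilon_1}\otimes\cU_2^{\epsilon_2})$ are isomorphic over $\bL$, and hence over $\LL$. In particular $\phi_*\cO_Y$ acts on the generic fiber of $G$. A function on $\Sigma$ acts on the summand indexed by $s$ through its value at $s$.

We claim that this action preserves $G|_\Omega$. By reflexivity it suffices to check this at points of codimension one. Such a point dominates at least one factor of $B\times B$, say the second. The sheaf $\widehat{G}$ in (\ref{eq-transform}) is supported on $W$, has generic length one, and has no embedded points. So it is an $\cO_W$-module. As $W$ is the base change of $\Sigma$ to $M^{\rm hom}$, this extends the above action over $M^{\rm hom}\times A_\bK$. The claim follows by faithful flatness.

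Consequently $G|_\Omega=\phi_*N$ for a reflexive sheaf $N$ of rank one on the smooth variety $Y$. The line bundle $N\otimes\cU_1^{-\epsilon_1}\otimes\cU_2^{-\epsilon_2}$ is trivial on the generic fiber of $Y\rightarrow\Sigma$, and so it is pulled back from $\Sigma$. Over $M^\circ$, the sheaf $\cU^{(-1)}$ is the inverse of the line bundle $\cU$ on its support, twisted by $H\boxtimes\psi^*\cO_B(1)$. So after tensoring $G$ with a line bundle we have, for some integer $m$,
\begin{equation}\label{eq-G-R}
G\cong R^\epsilon_m\qquad\mbox{away from }M\times_BM.
\end{equation}
Indeed this holds over $\Omega$, and both sides are reflexive.

\medskip
Step 3: {\em The sheaf $G$ of Step 2 is equivalent to $E$ or to $E^*$.} The subvariety $M\times_BM$ has codimension $n$. So $\delta(G)=\delta(R_m^\epsilon)$ if $n>2$, and the two classes differ by a multiple of $[M\times_BM]$ if $n=2$. In either case Lemmas \ref{lem-vertical} and \ref{lem-GRR}(2) give $1=c(G)=-\epsilon_1\epsilon_2$. Duality for $\phi$ shows that passing to $G^*$ changes both signs. We may thus assume that $\epsilon=(-1,1)$.

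If $n>2$, then $m=0$ by Lemma \ref{lem-GRR}(1). If $n=2$, then $B$ is the plane of lines in $\PP^2$ and $H$ is the pullback of $\cO_{\PP^2}(1)$. The intersection point of two distinct lines depends bilinearly on their equations. So on $Y$ the line bundle $H$ is the pullback of $\cO_{B\times B}(1,1)$, and we may take $m=0$ in (\ref{eq-G-R}). In both cases the reflexive sheaves $G$ and $E$ agree in codimension one, and so they are isomorphic.

\medskip
Step 4: {\em Part (\ref{item-one}).} The sheaves $E_\gamma$ and $E_\gamma^*$ have charge one, by Lemma \ref{lem-GRR}(3). Conversely, let $G$ be a sheaf of charge one on $X\times X$ as in the theorem. Choose a pair adapted to $G$. It is adapted to $E_\gamma$ as well, by (\ref{eq-theta-modular}), and $E_\gamma$ is $\tilde{\omega}$-stable. By Proposition \ref{prop-path}, a single twistor path takes both $G$ and $E_\gamma$ to sheaves satisfying Assumption \ref{assumption}. By Step 3, each of the two resulting sheaves is equivalent to $E$ or to $E^*$. Deformation along the path is reversible and commutes with duality. Hence $G$ is equivalent to $E_\gamma$ or to $E_\gamma^*$.
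\hfill$\Box$

\begin{thebibliography}{MMV}

\bibitem[ADM]{ADM} N. Addington, W. Donovan, C. Meachan: {\em Moduli spaces of torsion sheaves on K3 surfaces and derived equivalences.} J. London Math. Soc. 93 (2016).

\bibitem[AIK]{AIK} A. Altman, A. Iarrobino, S. Kleiman: {\em Irreducibility of the compactified Jacobian.} In: Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977.

\bibitem[Ba]{bakker} B. Bakker: {\em A short proof of a conjecture of Matsushita.} arXiv:2209.00604.

\bibitem[BS]{bando-siu} S. Bando, Y.-T. Siu: {\em Stable sheaves and Einstein-Hermitian metrics.} In: Geometry and analysis on complex manifolds, World Scientific, 1994, 39--50.

\bibitem[De]{deligne} P. Deligne: {\em La conjecture de Weil II.} Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem[DH]{DH} Y. Dutta, D. Huybrechts: {\em Maximal variation of curves on K3 surfaces.} arXiv:2105.04787.

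\bibitem[FMW]{FMW} R. Friedman, J. Morgan, E. Witten: {\em Vector bundles over elliptic fibrations.} J. Algebraic Geom. 8 (1999).

\bibitem[GHS]{GHS} V. Gritsenko, K. Hulek, G. K. Sankaran: {\em Abelianisation of orthogonal groups and the fundamental group of modular varieties.} J. Algebra 322 (2009).

\bibitem[Hu]{huybrechts} D. Huybrechts: {\em Lectures on K3 surfaces.} Cambridge University Press, 2016.

\bibitem[La]{langton} S. Langton: {\em Valuative criteria for families of vector bundles on algebraic varieties.} Ann. of Math. 101 (1975), 88--110.

\bibitem[M1]{markman-constraints} E. Markman: {\em Integral constraints on the monodromy group of the hyperk\"ahler resolution of a symmetric product of a K3 surface.} Internat. J. Math. 21 (2010).

\bibitem[M2]{markman-hodge} E. Markman: {\em The Beauville-Bogomolov class as a characteristic class.} J. Algebraic Geom. 29 (2020), 199--245.

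\bibitem[M3]{markman-naturality} E. Markman: {\em Naturality of the hyperholomorphic sheaf over the cartesian square of a manifold of $K3^{[n]}$-type.} arXiv:1608.05798.

\bibitem[MM]{torelli} E. Markman, S. Mehrotra: {\em A global Torelli theorem for rigid hyperholomorphic sheaves.} arXiv:1310.5782.

\bibitem[MMV]{MMV} E. Markman, S. Mehrotra, M. Verbitsky: {\em Rigid hyperholomorphic sheaves remain rigid along twistor deformations of the underlying hyperk\"ahler manifold.} arXiv:1706.09348.

\bibitem[Mat]{matsusaka} T. Matsusaka: {\em On a characterization of a Jacobian variety.} Mem. Coll. Sci. Univ. Kyoto Ser. A Math. 32 (1959), 1--19.

\bibitem[Mu1]{mukai-duality} S. Mukai: {\em Duality between $D(X)$ and $D(\hat{X})$ with its application to Picard sheaves.} Nagoya Math. J. 81 (1981), 153--175.

\bibitem[Mu2]{mukai-fourier} S. Mukai: {\em Fourier functor and its application to the moduli of bundles on an abelian variety.} In: Algebraic geometry (Sendai, 1985), Adv. Stud. Pure Math. 10, 1987.

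\bibitem[O1]{ogrady-modular} K. O'Grady: {\em Modular sheaves on hyperk\"ahler varieties.} Algebr. Geom. 9 (2022).

\bibitem[O2]{ogrady-rigid} K. O'Grady: {\em Rigid stable vector bundles on hyperk\"ahler varieties of type $K3^{[n]}$.} J. Inst. Math. Jussieu 23 (2024).

\bibitem[O3]{ogrady-survey} K. O'Grady: {\em Moduli of sheaves on hyperk\"ahler manifolds.} arXiv:2602.23194.

\bibitem[Si]{simpson} C. Simpson: {\em Higgs bundles and local systems.} Publ. Math. IH\'ES 75 (1992), 5--95.

\bibitem[Ve]{verbitsky} M. Verbitsky: {\em Hyperholomorphic sheaves and new examples of hyperk\"ahler manifolds.} In: D. Kaledin, M. Verbitsky, Hyperk\"ahler manifolds, International Press, 1999. arXiv:alg-geom/9712012.

\bibitem[Yo]{yoshioka} K. Yoshioka: {\em Moduli spaces of stable sheaves on abelian surfaces.} Math. Ann. 321 (2001), 817--884.

\end{thebibliography}
\end{document}
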